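\documentclass{amsart}

\usepackage{latexsym,amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\B}{{\mathbb B}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\sys}{{\rm sys}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\sech}{\operatorname{sech}}

\title{Nonlinear proper holomorphic maps between balls with large symmetry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Gamma$ be a cocompact lattice in $\Aut(\B^n)$, where $n\ge 2$. We construct a proper holomorphic embedding $f:\B^n\to\B^N$, H\"older continuous on the closed ball and not totally geodesic, whose symmetry group $\Gamma_f$ contains a positive power of every element of $\Gamma$. The target dimension and the H\"older exponent depend only on $n$. Thus the rigidity predicted by Siu's problem for compact ball quotients fails on a Galois covering, with torsion covering group, of every such quotient. The map is obtained from a flat connection, which we construct by iteration in the supremum norm.

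\medskip

\noindent
{\bf AMS Classification Numbers}: 32H35, 32H02, 32Q45, 22E40, 20F67.
\end{abstract}

\section{Introduction}

Let $\B^n$ be the unit ball of ${\mathbb C}^n$; we always assume $n\ge 2$. To a holomorphic map $f:\B^n\to\B^N$, D'Angelo and Xiao ([DX1], [DX2]) associate the group $\Gamma_f$ of those $\gamma\in\Aut(\B^n)$ such that $f\circ\gamma=\psi\circ f$ for some $\psi\in\Aut(\B^N)$. Call $f$ {\bf linear} if it agrees with $z\mapsto(z,0)$ up to automorphisms of the two balls. The linear maps are the totally geodesic embeddings, and for them $\Gamma_f=\Aut(\B^n)$. We ask how large $\Gamma_f$ can be when $f$ is proper but not linear.

The known results point toward rigidity. A proper map with noncompact $\Gamma_f$ is linear if it is rational ([DX1]), if $\Gamma_f$ contains the center of ${\bf U}(n)$ ([DX2]), or if it is $C^2$ on the closed ball ([GWZ]). Huang, Park, Skenderi, Srimurthy, Wen and Zimmer [HPS] proved that a proper map is linear if $\Gamma_f$ is Zariski dense and $f$ is H\"older continuous with exponent greater than $1/2$. Without boundary regularity there are many non-rational proper maps ([F], [Lw]), but we know of no earlier nonlinear example with Zariski dense $\Gamma_f$.

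Behind this work lies a problem of Siu [S]. In the formulation that ends [DX2], it asks whether a proper map must be linear when $\Gamma_f$ contains a cocompact lattice. Cao and Mok [CM] proved this for immersions with $N\le 2n-1$; see also [Yue]. As explained in [HPS], the maps arising from convex cocompact representations of the lattice are H\"older continuous. That case would therefore be settled if the theorem of [HPS] held for all positive exponents.

We show that it does not, even when $\Gamma_f$ contains a power of every element of a lattice. Let $\rho$ denote the invariant distance in each ball, normalized so that linear maps are isometric.

\begin{theorem}
For each $n\ge2$ there are an integer $N$ and a number $c>0$ with the following property. Every cocompact lattice $\Gamma\subseteq\Aut(\B^n)$ has a normal subgroup $K$, with $\Gamma/K$ a torsion group, for which there are a homomorphism $\Phi:K\to\Aut(\B^N)$ and a $\Phi$-equivariant holomorphic map $f:\B^n\to\B^N$ such that
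$$ c\,\rho(z,w)\le \rho(f(z),f(w))\le \tfrac12\,\rho(z,w)\qquad (z,w\in\B^n). \eqno(1)$$
\end{theorem}

As in [DX2], a map is {\bf completely non-rational} if it is not rational on any affine subspace of positive dimension that meets the ball.

\begin{corollary}
Let $K$, $\Phi$ and $f$ be as in Theorem 1.1.
\begin{itemize}
\item The map $f$ is a completely non-rational proper embedding. It is H\"older continuous on the closed ball, with exponent $c/2$.
\item The group $\Gamma_f$ is Zariski dense, and its limit set is the whole sphere.
\item The homomorphism $\Phi$ is injective with discrete image, and $\Phi(K)$ preserves no totally geodesic copy of $\B^n$. The map $f$ induces a proper holomorphic embedding $\B^n/K\to\B^N/\Phi(K)$ of complex hyperbolic manifolds that is not totally geodesic.
\end{itemize}
\end{corollary}

By [DX2, Theorem 5.1], the group of a minimal completely non-rational proper map is finite or noncompact. Replacing the target by the affine span of the image, we see that the second alternative occurs. The construction also applies to non-uniform lattices and to groups of infinite covolume.

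\begin{theorem}
Let $N$ and $c$ be as in Theorem 1.1. Let $\Gamma\subseteq\Aut(\B^n)$ be any discrete group, and let $g\in\Gamma$ be loxodromic. There is a $k_0\ge1$ such that, for every sufficiently large multiple $k$ of $k_0$, the normal closure of $g^k$ in $\Gamma$ lies in $\Gamma_f$ for some holomorphic $f:\B^n\to\B^N$ satisfying (1).
\end{theorem}

These results do not settle Siu's problem, which asks whether a nonlinear proper map can exist with $\Gamma/K$ finite. Our quotient is always infinite (Remark 5.1). The results show that a positive solution must distinguish finite quotients from torsion quotients. Our H\"older exponent is small, and we do not decide whether the threshold $1/2$ in [HPS] is sharp.

We produce $f$ and $\Phi$ together, by solving for a small flat $\mathfrak u(1,N)$-connection on $\B^n/K$. The iteration is of Kuranishi type (see [GM]), but it takes place in the supremum norm. It requires bounded primitives of closed $2$-forms. On the ball these come from radial integration, as in [G], and from weighted integral formulas like those of [BA]. We patch them by a slowly varying partition of unity, a quantitative form of property A of Yu [Y]. The target dimension is kept finite by coloring a net, as in Assouad's embedding theorem [A]. On bounded scales our maps imitate Monod's equivariant embeddings into infinite-dimensional complex hyperbolic space [M], which raise $\cosh\rho$ to a power less than $1$.

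Section 2 constructs the primitives on the ball. Section 3 states a criterion for the existence of equivariant maps, Theorem 3.1, and constructs the map. Section 4 proves (1) and derives the boundary behavior. Section 5 finds normal subgroups satisfying the criterion and proves the results stated above.

\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm. The invariant metric and its distance function are given by
$$ |v|_z^2=\frac{|v|^2}{1-|z|^2}+\frac{|\langle v,z\rangle|^2}{(1-|z|^2)^2},\qquad
\cosh^2\rho(z,w)=\frac{|1-\langle z,w\rangle|^2}{(1-|z|^2)(1-|w|^2)}. $$
The sectional curvatures are at most $-1$. Metric balls are denoted by $B(z,r)$, and $B_r=B(0,r)$. The invariant measure is $d\tau=(1-|z|^2)^{-n-1}dV$.

If $\beta$ is a differential form with values in a normed space, then $\|\beta\|$ is the supremum of the norm of $\beta(v_1,\dots,v_k)$ over all points of its domain and all real unit vectors for the invariant metric. Let $\F^k$ be the space of smooth $k$-forms whose $(0,k)$ part vanishes. Thus $\F^1$ consists of the $(1,0)$-forms, and $d\F^k\subseteq\F^{k+1}$. Constants $C$ depend only on $n$, and constants $C_D$ only on $n$ and $D$.

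Let $h$ be the radial homotopy operator,
$$(h\beta)_z(v_2,\dots,v_k)=\int_0^1\beta_{tz}(z,tv_2,\dots,tv_k)\,dt .$$
It is real, it preserves holomorphic forms, and $dh+hd=I$ in positive degrees.

\begin{lemma}
On $\B^n$ and on each $B_r$, we have $\|h\beta\|\le\|\beta\|$ for forms of degree at least $2$.
\end{lemma}

\begin{proof}
We have $|z|_{tz}=|z|/(1-t^2|z|^2)$ and $|tv|_{tz}^2\le |v|_z^2\,(1-|z|^2)/(1-t^2|z|^2)$. The result follows because
$\int_0^1 |z|(1-|z|^2)^{1/2}(1-t^2|z|^2)^{-3/2}dt=|z|$.
\end{proof}

\begin{lemma}
There is a linear operator $S$, from smooth $(1,0)$-forms on the closed ball to smooth $(1,0)$-forms on $\B^n$, such that $dS\theta=d\theta$ and $\|S\theta\|\le C\|d\theta\|$.
\end{lemma}

\begin{proof}
Consider the weighted Bergman projection
$$Pu(z)=c_n\int u(\zeta)\Big(\frac{1-|\zeta|^2}{1-\langle z,\zeta\rangle}\Big)^{n+2}d\tau(\zeta),$$
normalized by $P1(0)=1$. Apply the Cauchy--Green formula on the discs $\{s\zeta:|s|<1\}$, and average over $\zeta$ with weight $1-|\zeta|^2$. Measuring $\dbar u$ in the invariant metric, we obtain
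$$|u(0)-Pu(0)|\le C\int|\dbar u|(w)\,|w|^{1-2n}(1-|w|^2)\,dV(w).$$
Let $\varphi_z$ be the standard involution exchanging $0$ and $z$. Put $\tilde u(w)=u(\varphi_z(w))(1-\langle w,z\rangle)^{-n-2}$. Then $\tilde u(0)=u(z)$, and a change of variables gives $P\tilde u(0)=Pu(z)$. Hence
$$|u(z)-Pu(z)|\le C\int|\dbar u|(\varphi_z(w))\,\frac{|w|^{1-2n}(1-|w|^2)}{|1-\langle w,z\rangle|^{n+2}}\,dV(w).\eqno(2)$$

Let $P$ act on the coefficients of $\theta$. Fix $z$ and a constant vector $v$ with $|v|_z=1$, and put $u=\theta(v)$. Then $|\dbar u|(\zeta)\le C\|d\theta\|\,|v|_\zeta$. We have $|v|^2\le1-|z|^2$ and $|\langle v,z\rangle|\le1-|z|^2$. Moreover each of $1-|z|^2$, $1-|\zeta|^2$ and $|z-\zeta|^2$ is at most $2|1-\langle z,\zeta\rangle|$. Therefore, for $\zeta=\varphi_z(w)$,
$$|v|_\zeta\le C\,\frac{(1-|z|^2)^{1/2}|1-\langle z,\zeta\rangle|^{1/2}}{1-|\zeta|^2}
=C\,\frac{|1-\langle w,z\rangle|^{3/2}}{1-|w|^2}.$$
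The integral of $|w|^{1-2n}|1-\langle w,z\rangle|^{-n-1/2}$ is bounded in $z$, by [Ru, 1.4.10]. Thus (2) shows that $\theta'=\theta-P\theta$ satisfies $\|\theta'\|\le C\|d\theta\|$.

The form $\sigma=dP\theta=d\theta-d\theta'$ is closed and holomorphic. Its coefficients at $0$ equal their averages against a radial test function. Integration by parts bounds them by $C(\|d\theta\|+\|\theta'\|)$. By invariance the same bound holds at every point, so $\|\sigma\|\le C\|d\theta\|$. Put $S\theta=\theta'+h\sigma$ and use Lemma 2.1.
\end{proof}

In the next result it is essential that the constant multiplying $\|\beta\|$ does not depend on $D$.

\begin{proposition}
For $D\ge1$ there are linear operators $T$ and $T'$ from $2$-forms on $B_{D+4}$ to $1$-forms on $B_D$. The operator $T$ is real and is defined on all smooth $2$-forms, while $T'$ maps $\F^2$ to $\F^1$. Each satisfies
$$\|T\beta\|\le C\|\beta\|+C_D\|d\beta\|,\qquad \|\beta-dT\beta\|_{B_D}\le C_D\|d\beta\|.\eqno(3)$$
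The same estimates, with the same constants, hold for forms with values in any finite-dimensional normed space.
\end{proposition}

\begin{proof}
The last assertion follows from the scalar case by applying linear functionals. By Lemma 2.1 we may take $T=h$.

Let ${\mathcal K}=\dbar^*\Box^{-1}$ be the Bochner--Martinelli--Koppelman operator on compactly supported forms in ${\mathbb C}^n$. It has type $(0,-1)$, and it is a convolution whose kernel is locally integrable and smooth away from $0$. Since $\partial$ anticommutes with $\dbar^*$, we have $d{\mathcal K}+{\mathcal K}d=I$. Choose a test function $\zeta$ on $B_{D+4}$ equal to $1$ on $B_{D+3}$. For $\beta\in\F^2$ put $\beta_1={\mathcal K}(d\zeta\wedge\beta)\in\F^2$. On $B_{D+3}$,
$$\beta=d{\mathcal K}(\zeta\beta)+{\mathcal K}(\zeta\,d\beta)+\beta_1,\qquad d\beta_1={\mathcal K}(d\zeta\wedge d\beta).$$
Thus the $C^1$ norm of $d\beta_1$ on $\overline B_{D+2}$ is at most $C_D\|d\beta\|$. Put $\alpha=h\beta_1$. Then $d\alpha=\beta_1-h\,d\beta_1$, so $\dbar\alpha^{0,1}=-(h\,d\beta_1)^{0,2}$ satisfies the same bound.

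The Koppelman--Leray formula for the Euclidean ball $B_{D+2}$ (see [Ra]) gives a linear operator ${\mathcal L}$ of type $(0,-1)$ with $\dbar{\mathcal L}+{\mathcal L}\dbar=I$ on $(0,1)$-forms. It preserves smoothness in the interior and is bounded from $C^1(\overline B_{D+2})$ to $C^1(\overline B_{D+1})$. The $(1,0)$-form
$$\theta={\mathcal K}(\zeta\beta)+\alpha^{1,0}-\partial{\mathcal L}\alpha^{0,1}$$
satisfies
$$\beta-d\theta={\mathcal K}(\zeta\,d\beta)+h\,d\beta_1+d{\mathcal L}\dbar\alpha^{0,1}.$$
The right-hand side is at most $C_D\|d\beta\|$ on $B_{D+1}$.

Apply Lemma 2.2 in the Euclidean ball $B_{D+1}$, with its own invariant metric, and put $T'\beta=S\theta$. That metric dominates the metric of $\B^n$. On $B_D$ it is at most $\coth 1$ times the metric of $\B^n$, because $B(z,1)\subseteq B_{D+1}$ for $z\in B_D$. This proves (3).
\end{proof}

\section{Equivariance}

For a discrete group $K\subseteq\Aut(\B^n)$, let $\sys(K)$ be the infimum of $\rho(z,\gamma z)$ over $z\in\B^n$ and $1\ne\gamma\in K$.

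\begin{definition}
The group $K$ is {\bf $(\eta,D)$-tame} if there are nonnegative unit vectors $\xi_z\in L^2(\B^n,d\tau)$, one for each $z\in\B^n$, such that
\begin{itemize}
\item $\xi_z$ vanishes outside $B(z,D)$;
\item $\|\xi_z-\xi_w\|_{L^2}\le\eta\,\rho(z,w)$;
\item $\xi_{\gamma z}=\xi_z\circ\gamma^{-1}$ for $\gamma\in K$.
\end{itemize}
\end{definition}

This section and the next are devoted to the following criterion.

\begin{theorem}
There is a $\kappa>0$, depending only on $n$, with the following property. Suppose $\eta>0$, $D\ge1$ and $D\eta^2\le\kappa$. Then there are $R$, $N$ and $c>0$, depending only on $n,\eta,D$, such that every $(\eta,D)$-tame group $K$ with $\sys(K)\ge R$ admits a homomorphism $\Phi:K\to\Aut(\B^N)$ and a $\Phi$-equivariant holomorphic map satisfying (1).
\end{theorem}

The constants are chosen in the following order. First $\kappa$ is small. Next $\epsilon>0$ is small in terms of $n,\eta,D$. Then $R\ge 100D$ is large in terms of $\epsilon$, and finally $N$ is determined. No constant $C$ or $C_D$ will depend on $\epsilon$, $R$ or $N$.

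Put $M=\B^n/K$, and let $\{p_i\}$ be a maximal $1$-separated subset of $M$.

\begin{lemma}
After $\eta$ and $D$ are multiplied by a constant depending only on $n$, there are smooth functions $\chi_i\ge0$ on $M$ such that, for unit vectors $v$,
$${\rm supp}\,\chi_i\subseteq B(p_i,D),\qquad \sum\chi_i^2=1,\qquad \sum|d\chi_i(v)|^2\le\eta^2.\eqno(4)$$
\end{lemma}

\begin{proof}
Partition $M$ into Borel sets $U_i\subseteq B(p_i,1)$. Let $\chi^0_i(z)$ be the $L^2$ norm of $\xi_z$ on the inverse image of $U_i$. Then $\chi^0=(\chi^0_i)$ is an $\eta$-Lipschitz map from $M$ to the unit sphere of $\ell^2$, and $\chi^0_i$ vanishes outside $B(p_i,D+1)$. Average $\chi^0$ against a smooth radial probability density of radius $1$. The result is within $\eta$ of $\chi^0$ and has derivative at most $C\eta$. Divide it by its norm.
\end{proof}

We keep the names $\eta$ and $D$ for the new constants. Identify each $B(p_i,D+4)$ with $B_{D+4}$ by a holomorphic isometry, and let $T_i$, $T_i'$ be the operators from Proposition 2.1. Define
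$$H\beta=\sum\chi_i^2\,T_i\beta,\qquad H'\beta=\sum\chi_i^2\,T_i'\beta .$$
Then $H$ is real and $H'$ maps $\F^2$ to $\F^1$. We have
$$\beta-dH\beta=\sum\chi_i^2(\beta-dT_i\beta)-\sum d(\chi_i^2)\wedge T_i\beta,$$
and $\sum|d(\chi_i^2)(v)|\le2\eta$ by (4). Hence $H$, and likewise $H'$, satisfies
$$\|H\beta\|\le C\|\beta\|+C_D\|d\beta\|,\qquad \|\beta-dH\beta\|\le C\eta\|\beta\|+C_D\|d\beta\|.\eqno(5)$$
Both operators enlarge supports by a distance of at most $6D$.

We next choose the initial data. Define $u:\B^n\to{\mathbb C}^m$ by $u(z)=\bigoplus_{j=1}^J j^{-1/2}z^{\otimes j}$. As $J\to\infty$, the kernel $\langle u(z),u(w)\rangle$ tends to $-\log(1-\langle z,w\rangle)$, locally uniformly with all derivatives. In particular $\|du\|\le1$. If $z(t)$ is a unit speed geodesic, then
$$-\frac{\partial^2}{\partial s\,\partial t}\log\big(1-\langle z(s),z(t)\rangle\big)=\sech^2(s-t).$$
Indeed, the left-hand side is invariant under automorphisms, and the identity is immediate for $z(t)=(\tanh t,0,\dots,0)$. We may therefore fix $J$, depending on $n,\eta,D$, so that
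$$\big|\langle du(\dot z(s)),du(\dot z(t))\rangle-\sech^2(s-t)\big|\le\eta^2\quad\hbox{when } z(s),z(t)\in B_D.\eqno(6)$$
Let $u_i$ be the corresponding map on $B(p_i,D)$.

Color the points $p_i$ so that distinct points of the same color are more than $R$ apart. By comparing volumes and coloring greedily, we need only a number $q$ of colors that depends on $n$ and $R$. Let $E=E_1\oplus\dots\oplus E_q$, with each $E_\nu={\mathbb C}^m$, and put $N=mq$. Regard $u_i$ as taking values in the summand given by the color of $p_i$, and put
$$\theta_0=\epsilon\sum\chi_i\,du_i .$$
This is an $E$-valued $(1,0)$-form on $M$. By (4), $\|\theta_0\|\le\epsilon$ and $\|d\theta_0\|\le2\epsilon\eta$.

Call a $\mathfrak u(1,N)$-valued $1$-form {\bf admissible} if, with respect to ${\mathbb C}\oplus E$, it has the form
$$\A=\begin{pmatrix}a&\theta^*\\ \theta&A\end{pmatrix},\qquad \theta\ \hbox{of type }(1,0).$$
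Here $a$ is imaginary and $A$ is skew-Hermitian. The lower left block of the curvature $\Theta=d\A+\A\wedge\A$ is $d\theta+\theta\wedge a+A\wedge\theta$, which lies in $\F^2$. Define ${\bf H}\Theta$ by applying $H$ to the diagonal blocks and $H'$ to the lower left block, and by placing the adjoint of the latter in the upper right. Then ${\bf H}\Theta$ is admissible.

Split a matrix $X$ into its off-diagonal and diagonal blocks. Using operator norms, put
$$\|X\|_\epsilon=\epsilon^{-1}\|X_{\rm off}\|+\epsilon^{-3/2}\|X_{\rm diag}\|.$$
Then $\|XY\|_\epsilon\le\epsilon^{1/2}\|X\|_\epsilon\|Y\|_\epsilon$. The operator ${\bf H}$ satisfies (5) for this norm, with constants independent of $\epsilon$ and $N$.

Let $\A_0$ be the admissible form with $\theta=\theta_0$ and vanishing diagonal blocks. Define $\A_{k+1}=\A_k-{\bf H}\Theta_k$, where $\Theta_k$ is the curvature of $\A_k$.

\begin{proposition}
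The forms $\A_k$ converge uniformly to a continuous admissible form $\A$, and
$$\|\A_k\|_\epsilon\le2,\qquad \|\Theta_k\|_\epsilon\le3\eta\,2^{-k},\qquad \|\A-\A_k\|_\epsilon\le C\eta\,2^{-k}.\eqno(7)$$
\end{proposition}

\begin{proof}
We have $\|\A_0\|_\epsilon\le1$ and $\|\Theta_0\|_\epsilon\le2\eta+2\epsilon^{1/2}\le3\eta$. Assume the first two bounds up to step $k$. The Bianchi identity $d\Theta_k=\Theta_k\wedge\A_k-\A_k\wedge\Theta_k$ gives $\|d\Theta_k\|_\epsilon\le C\epsilon^{1/2}\|\Theta_k\|_\epsilon$. Take $\epsilon$ so small that $C_D\epsilon^{1/2}\le\eta$. By (5), the form ${\mathcal B}=-{\bf H}\Theta_k$ satisfies $\|{\mathcal B}\|_\epsilon\le C\|\Theta_k\|_\epsilon$. Since
$$\Theta_{k+1}=(\Theta_k-d{\bf H}\Theta_k)+\A_k\wedge{\mathcal B}+{\mathcal B}\wedge\A_k+{\mathcal B}\wedge{\mathcal B},$$
we also get $\|\Theta_{k+1}\|_\epsilon\le C\eta\|\Theta_k\|_\epsilon$. When $\kappa$, and hence $\eta$, is small, this factor is at most $1/2$ and the corrections have total norm at most $1$. The result follows by induction.
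\end{proof}

\begin{proposition}
There are a $C^1$ map $G:\B^n\to{\bf U}(1,N)$ with $G(0)=I$ and $G^{-1}dG=\A$, and a homomorphism $\Phi$ with $G\circ\gamma=\Phi(\gamma)G$ for $\gamma\in K$. The map $f(z)=G(z)\cdot0\in\B^N$ is holomorphic and $\Phi$-equivariant, and it is $2\epsilon$-Lipschitz for $\rho$.
\end{proposition}

\begin{proof}
Lift all forms to the ball. Let $G_k$ solve $G_k^{-1}dG_k=\A_k$ along the rays from $0$, with $G_k(0)=I$. By Gronwall's inequality the $G_k$ converge locally uniformly to a map $G$. The connection form $G_k\A_kG_k^{-1}-dG_k\,G_k^{-1}$ vanishes on radial vectors and has curvature $G_k\Theta_kG_k^{-1}$. It therefore equals $h(G_k\Theta_kG_k^{-1})$, which tends to $0$ locally uniformly. Thus $G_k\to G$ in $C^1$ on compact sets, and $G^{-1}dG=\A$.

Since $\A$ is $K$-invariant, $(G\circ\gamma)G^{-1}$ is a constant $\Phi(\gamma)$, and $\Phi$ is a homomorphism. The differential of $f$ at $z$ is $\theta$, regarded as a map into $T_0\B^N=E$, followed by the differential of the automorphism $G(z)$. It is complex linear, and its norm is at most $2\epsilon$ by (7).
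\end{proof}

\section{Distances and regularity}

It remains to prove the lower bound in (1). Fix a unit speed geodesic $z(t)$ in $\B^n$. Write $\theta(t)$ for $\theta(\dot z(t))$, and use the same convention for other forms. Put $\vartheta=\theta-\theta_0$ and $\mu=1/(20D)$. The coloring makes the values of $\theta$ at distant points nearly orthogonal.

\begin{lemma}
If $r=|s-t|\le R/2$, then
$$|\theta(t)^*\theta(s)|\le C\epsilon^2e^{-\mu r},\quad
|\theta(t)^*A(s)|\le C\epsilon^{5/2}e^{-\mu r},\quad
|\vartheta(t)^*\vartheta(s)|\le C\epsilon^2\eta^2e^{-\mu r}.$$
\end{lemma}

\begin{proof}
For $r\le2D$ the estimates follow from (7), so assume $r>2D$. Let $P_\nu$ be the orthogonal projection of ${\mathbb C}\oplus E$ onto $E_\nu$. We have $P_\nu\Theta_k=d(P_\nu\A_k)+P_\nu\A_k\wedge\A_k$, and ${\bf H}$ acts entry by entry on the rows indexed by $E$. By induction, $P_\nu\A_k$ is supported within distance $D+6Dk$ of the points of color $\nu$.

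Let $k$ be the largest integer with $D+6Dk<r/2$. Since $\sys(K)\ge R$, the images of $z(s)$ and $z(t)$ in $M$ are at distance $r$. If $P_\nu\A_k$ were nonzero at both, there would be two distinct points of color $\nu$ at distance less than $2r\le R$, which is impossible. Hence each of the three products vanishes when $\A$ is replaced by $\A_k$. The estimates now follow from (7), because $2^{-k}\le4e^{-\mu r}$.
\end{proof}

Put $\Lambda(t)=\log\cosh t$. This function is comparable to $\min(t,t^2)$ for $t\ge0$.

\begin{proposition}
If $\kappa$ and $\epsilon$ are small enough and $\rho(z,w)\le R/2$, then
$$\tfrac{9}{10}\,\epsilon^2\Lambda(\rho(z,w))\le\Lambda\big(\rho(f(z),f(w))\big)\le\tfrac{11}{10}\,\epsilon^2\Lambda(\rho(z,w)).\eqno(8)$$
\end{proposition}

\begin{proof}
Let $0\le t\le R/2$, and let $e_0=(1,0)\in{\mathbb C}\oplus E$. Write $G(z(t))^{-1}G(z(0))e_0=(\psi_0(t),\psi(t))$. Then $|\psi_0(t)|=\cosh\rho(f(z(0)),f(z(t)))$ and $|\psi|\le|\psi_0|$. Moreover $\psi(0)=0$, and
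$$\psi_0'=-a\psi_0-\theta^*\psi,\qquad \psi'=-\theta\psi_0-A\psi .$$
Integrating the second equation and substituting into the first gives
$$\frac{\psi_0'(t)}{\psi_0(t)}+a(t)=\int_0^t\Big(\theta(t)^*\theta(s)\,\frac{\psi_0(s)}{\psi_0(t)}+\theta(t)^*A(s)\,\frac{\psi(s)}{\psi_0(t)}\Big)ds .$$
Since $|\psi_0'/\psi_0|\le C\epsilon$, we have $|\psi_0(s)/\psi_0(t)-1|\le C\epsilon|t-s|e^{C\epsilon|t-s|}$. Take $C\epsilon\le\mu/2$. By Lemma 4.1, the right-hand side of the last display differs from $\int_0^t\theta(t)^*\theta(s)\,ds$ by at most $C_D\epsilon^{5/2}\min(1,t)$. Taking real parts and integrating, we obtain
$$\Big|\,\log|\psi_0(t)|-\frac12\Big|\int_0^t\theta(s)\,ds\Big|^2\,\Big|\le C_D\,\epsilon^{5/2}\Lambda(t).\eqno(9)$$

We now evaluate the main term. For $s,s'\in[0,t]$, the choice of colors gives
$$\theta_0(s')^*\theta_0(s)=\epsilon^2\sum_i\chi_i(s)\chi_i(s')\,\langle du_i(s),du_i(s')\rangle .$$
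A term is nonzero only if $z(s)$ and $z(s')$ lie in lifts of $B(p_i,D)$. These lifts coincide, because $\sys(K)\ge R$. In particular $|s-s'|\le2D$, and (6) applies. By (4),
$$1-\tfrac12\eta^2|s-s'|^2\le\sum_i\chi_i(s)\chi_i(s')\le1 .$$
Hence $\epsilon^{-2}\theta_0(s')^*\theta_0(s)$ differs from $\sech^2(s-s')$ by at most
$$\eta^2|s-s'|^2\sech^2(s-s')+\eta^2\,{\bf 1}_{\{|s-s'|\le2D\}} .$$
The integral of $\sech^2(s-s')$ over $[0,t]^2$ equals $2\Lambda(t)$. Using also the third estimate of Lemma 4.1, we get
$$\Big|\,\Big|\int_0^t\theta_0\Big|^2-2\epsilon^2\Lambda(t)\Big|+\Big|\int_0^t\vartheta\Big|^2\le CD\eta^2\epsilon^2\Lambda(t).$$
Thus $\frac12|\int_0^t\theta|^2=\epsilon^2\Lambda(t)(1+O(\sqrt\kappa))$, where the implied constant depends only on $n$. Choosing $\kappa$ and then $\epsilon$ small, we deduce (8) from (9).
\end{proof}

{\bf Proof of Theorem 3.1:} The upper bound in (1) holds once $\epsilon\le1/4$. Put $\lambda=\epsilon^2$. We prove the lower bound with $c=\lambda/4$.

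Let $(x\,|\,y)_w=\frac12(\rho(w,x)+\rho(w,y)-\rho(x,y))$. Since the curvature is at most $-1$, there is a $\delta$, independent of $N$, such that
$$(x\,|\,y)_w\ge\min\{(x\,|\,v)_w,(v\,|\,y)_w\}-\delta$$
for all points of $\B^N$. Put $t_0=(16+8\delta)/\lambda$, and take $R\ge8t_0$.

If $\rho(z,w)\le t_0$, the lower bound follows from (8), since $\Lambda(ct)\le c\Lambda(t)$ by convexity. Otherwise divide the geodesic from $z$ to $w$ into $k$ pieces of equal length $t\in[t_0,2t_0]$. Let $y_0,\dots,y_k$ be the images of the division points. From (8) and $s-1\le\Lambda(s)\le s$ we obtain
$$0.9\lambda t-1\le\rho(y_{j-1},y_j)\le1.1\lambda t+1,\qquad \rho(y_{j-1},y_{j+1})\ge1.8\lambda t-1 .$$
Hence $(y_{j-1}\,|\,y_{j+1})_{y_j}\le b$, where $b=0.2\lambda t+1.5$, and
$$\rho(y_{j-1},y_j)\ge2(b+\delta)+\lambda t/4 .$$

We claim that $(y_0\,|\,y_{j+1})_{y_j}\le b+\delta$. This is clear for $j=0$. If it holds for $j-1$, then
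$$(y_0\,|\,y_{j-1})_{y_j}=\rho(y_{j-1},y_j)-(y_0\,|\,y_j)_{y_{j-1}}>b+\delta,$$
and the hyperbolicity inequality gives the claim for $j$. It follows that $\rho(y_0,y_{j+1})\ge\rho(y_0,y_j)+\lambda t/4$. Therefore $\rho(f(z),f(w))\ge\lambda kt/4=c\,\rho(z,w)$. \qed

\medskip

The two inequalities in (1) control the boundary behavior from both sides.

\begin{proposition}
A holomorphic map satisfying (1) is a completely non-rational proper embedding. It is H\"older continuous on the closed ball with exponent $c/2$.
\end{proposition}

\begin{proof}
The lower bound in (1) shows that $f$ is a proper injective immersion. Normalize $f(0)=0$. Then (1) gives
$$C^{-1}(1-|z|)^{1/2}\le1-|f(z)|^2\le C(1-|z|)^{c}.\eqno(10)$$
The Schwarz lemma yields
$$|df_z(v)|\le(1-|f(z)|^2)^{1/2}|v|_z\le C(1-|z|)^{c/2-1}|v| .$$
H\"older continuity follows from the Hardy--Littlewood lemma. Suppose $f$ were rational on a complex line meeting the ball. Being bounded, it would have no poles on the corresponding closed disc. Then $1-|f(z)|=O(1-|z|)$ on that disc, contradicting (10).
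\end{proof}

\section{Normal subgroups of lattices}

We now construct tame groups. Let $X$ be a quotient of $\B^n$ by a discrete, possibly trivial, group with $\sys\ge1$. We also write $\rho$ for its distance. Assume that $X$ is Gromov hyperbolic, with $\delta$-slim triangles. Let a group $\overline\Gamma$ act properly by isometries on $X$, and let $g\in\overline\Gamma$ be loxodromic.

Let $Y_0$ be the union of the geodesic lines joining the fixed points of $g$ at infinity. The translates of $Y_0$ are called {\bf axes}. The stabilizer of $Y_0$ contains $\langle g\rangle$ with finite index, so it normalizes $\langle g^{k_0}\rangle$ for some $k_0\ge1$. Let $k$ be a multiple of $k_0$, and let $\ell$ be the stable translation length of $g^k$. For $Y=\gamma Y_0$, the element $g_Y=\gamma g^k\gamma^{-1}$ is well defined up to inversion. These elements generate the normal closure $Q$ of $g^k$.

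Let $\pi_Y(x)$ be the set of points of $Y$ nearest to $x$. For points or sets $S,S'$, put
$$\rho_Y(S)={\rm diam}\,\pi_Y(S),\qquad \rho_Y(S,S')=\rho_Y(S\cup S').$$
We use the following standard facts; see [BH] and [BBF]. The second relies on properness of the action. There is a constant $b\ge1$, independent of $k$, such that:
\begin{itemize}
\item[(P1)] $\rho_Y(x,x')\le\rho(x,x')+b$.
\item[(P2)] If $Y\ne Z$ are axes, then $\rho_Y(Z)\le b$, and $\min\{\rho_Y(x,Z),\rho_Z(x,Y)\}\le b$ for every $x$.
\item[(P3)] Suppose $\rho_Y(x,x')\ge b$. Then a geodesic $[x,x']$ is within Hausdorff distance $b$ of a broken geodesic $x,y,y',x'$ with $y\in\pi_Y(x)$ and $y'\in\pi_Y(x')$. Also $\rho(x,x')\ge\rho(x,Y)+\rho_Y(x,x')+\rho(x',Y)-b$.
\item[(P4)] Up to an additive error $b$, the axis $Y$ is isometric to a line on which $g_Y^a$ is the translation by $a\ell$. For $a\ne0$, the element $g_Y^a$ moves each point of $Y$ by at least $\ell-b$.
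\end{itemize}

The next result is a known form of Greendlinger's lemma ([De], [DGO]). We include a proof, based on the windmills of [DGO].

\begin{lemma}
Suppose $\ell\ge20b$. For $x\in X$ and $1\ne\gamma\in Q$ there is an axis $Y$ with $\rho_Y(x,\gamma x)\ge\ell-15b$. In particular $\rho(x,\gamma x)\ge\ell-16b$.
\end{lemma}

\begin{proof}
Fix $x$. We construct increasing sets $W_j\supseteq B(x,j)$ and increasing families ${\mathcal Y}_j$ of axes. Both will be invariant under $Q_j=\langle g_Y:Y\in{\mathcal Y}_j\rangle$. We require that $\rho_Z(W_j)\le6b$ for $Z\notin{\mathcal Y}_j$, and that the conclusion holds for the elements of $Q_j$. Every axis then belongs to some ${\mathcal Y}_j$, and the lemma follows. Start with $W_0=\{x\}$ and ${\mathcal Y}_0=\emptyset$.

Let $W$ be the closed $1$-neighborhood of $W_j$. By (P1), $\rho_Z(W)\le10b$ for $Z\notin{\mathcal Y}_j$. Let ${\mathcal N}$ be the $Q_j$-invariant family of axes $Y\notin{\mathcal Y}_j$ with $\rho_Y(W)>2b$. If $Y\in{\mathcal N}$ and $Z\ne Y$, then $\rho_Y(w,Z)>b$ for some $w\in W$. Thus (P2) gives
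$$\rho_Z(w,Y)\le b\quad\hbox{for some } w\in W.\eqno(11)$$
Let $Q_{j+1}$ be generated by $Q_j$ and the $g_Y$ with $Y\in{\mathcal N}$. Put $W_{j+1}=Q_{j+1}W$ and ${\mathcal Y}_{j+1}=Q_{j+1}({\mathcal Y}_j\cup{\mathcal N})$.

An element $\gamma\in Q_{j+1}\setminus Q_j$ can be written as $g_{Y_1}^{a_1}\cdots g_{Y_m}^{a_m}\gamma'$, with $m\ge1$, $\gamma'\in Q_j$, $Y_i\in{\mathcal N}$, $Y_i\ne Y_{i+1}$ and $a_i\ne0$. Let $\gamma_i$ be the product of the first $i$ factors. Put $W^i=\gamma_iW$ and $Z_i=\gamma_iY_i=\gamma_{i-1}Y_i$. The projections of $W^{i-1}$ and $W^i$ to $Z_i$ have diameter at most $10b$, and they differ by a nonzero power of $g_{Z_i}$. They are therefore at least $\ell-11b$ apart.

Let $y\in W^0$ and $y'\in W^m=\gamma W$. We claim that $\pi_{Z_i}(y)$ lies within $2b$ of $\pi_{Z_i}(W^{i-1})$. This is clear for $i=1$; assume it for some $i<m$. By (11), $\pi_{Z_i}(Z_{i+1})$ lies within $b$ of $\pi_{Z_i}(W^i)$. Hence $\rho_{Z_i}(y,Z_{i+1})>b$, and (P2) gives $\rho_{Z_{i+1}}(y,Z_i)\le b$. Another use of (11) proves the claim for $i+1$. Symmetrically, $\pi_{Z_i}(y')$ lies within $2b$ of $\pi_{Z_i}(W^i)$. Thus
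$$\rho_{Z_i}(y,y')\ge\ell-15b\qquad(1\le i\le m).\eqno(12)$$
Taking $y=x$ and $y'=\gamma x$ proves the conclusion for $\gamma$.

Finally let $Z\notin{\mathcal Y}_{j+1}$. Each $Q_{j+1}$-translate of $W$ has projection to $Z$ of diameter at most $2b$. By invariance it suffices to bound $\rho_Z(y,y')$ for $y,y'$ as above. By (12) and (P2), for each $i$ either $\rho_Z(y,Z_i)\le b$ or $\rho_Z(y',Z_i)\le b$. Let $i$ be the last index for which the first alternative holds, or $0$ if there is none. Apply (11) to $Z_i$ and $Z_{i+1}$. We find $w,w'\in W^i$ with $\rho_Z(y,w)\le2b$ and $\rho_Z(w',y')\le2b$; take $w=y$ if $i=0$, and $w'=y'$ if $i=m$. Hence $\rho_Z(y,y')\le6b$.
\end{proof}

Fix $o\in X$, and put $\phi(x)=\rho(x,Qo)$. The next lemma says that, from any point, nearly shortest paths to $Qo$ leave in at most two directions.

\begin{lemma}
Fix $L\ge1$, and let $k$ be sufficiently large. Suppose $x\in X$, and let $o_1,o_2,o_3\in Qo$ be distinct points with $\rho(x,o_i)\le\phi(x)+2L$. Then $\rho(x,[o_i,o_j])\ge6L$ for some $i\ne j$.
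\end{lemma}

\begin{proof}
Let $Y$ be any axis, and put $t=\rho_Y(x,o_i)$. By (P4), one of the points $o'=g_Y^{\pm1}o_i$ satisfies $\rho_Y(x,o')\le|t-\ell|+O(b)$. Since $\rho(x,o')\ge\phi(x)$, (P3) gives $t-|t-\ell|\le2L+O(b)$. For large $\ell$ it follows that
$$\rho_Y(x,o_i)\le\ell/2+L+O(b).\eqno(13)$$

Suppose the conclusion fails. Lemma 5.1 gives axes $Y=Y_{ij}$ with $\rho_Y(o_i,o_j)\ge\ell-15b$. By (13), both $\rho_Y(x,o_i)$ and $\rho_Y(x,o_j)$ are at least $\ell/3$. Consider the broken geodesic from $o_i$ to $o_j$ in (P3). By (P1), its two outer pieces are at distance at least $\ell/3-O(b)$ from $x$. Since $[o_i,o_j]$ passes within $6L$ of $x$, we get $\rho(x,Y)\le6L+O(b)$.

By (P3), the part of $[x,o_1]$ between the parameters $6L+O(b)$ and $\ell/3-O(b)$ lies within $O(b)$ of both $Y_{12}$ and $Y_{13}$. For large $\ell$, (P2) forces $Y_{12}=Y_{13}$. Likewise $Y_{12}=Y_{23}$. The projections of $o_1,o_2,o_3$ to this axis are pairwise at least $\ell-O(b)$ apart. By (13), they lie in an interval of length $\ell+2L+O(b)$. This is impossible for large $\ell$.
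\end{proof}

The following construction adapts Roe's covering of a hyperbolic group [Ro]; see [Sl] for a related result on small cancellation groups. Here we also allow $Q$ to be trivial. Let ${\mathcal P}\subseteq X$ be the inverse image of a maximal $1$-separated subset of $X/Q$, chosen so that $o\in{\mathcal P}$.

\begin{lemma}
There is a constant $C_X$, depending only on $X$, with the following property. Let $L>2\delta+1$, and let $Q$ be trivial or $k$ sufficiently large. Then there is a $Q$-equivariant, $(C_X/L)$-Lipschitz map $x\mapsto\zeta_x$ from $X$ to the nonnegative unit vectors of $\ell^2({\mathcal P})$. The vector $\zeta_x$ is supported in $B(x,6L)$, and it is the unit mass at $o$ when $x\in B(o,L)$.
\end{lemma}

\begin{proof}
By Lemma 5.1, we may assume that nontrivial elements of $Q$ move every point more than $10L$. In particular the following choices can be made equivariantly. For $z\in X$ choose a nearest point $o_z\in Qo$ and a geodesic $[o_z,z]$. Put $j(z)=\lfloor\phi(z)/L\rfloor$. Let $y_z$ be the point of this geodesic at distance $\max(j(z)-3,0)L$ from $o_z$. Let $p(z)$ be a point of ${\mathcal P}$ nearest to $y_z$. The nonempty sets
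$$V_{j,p}=\{z:j(z)=j,\ p(z)=p\}$$
partition $X$, and $V_{j,p}\subseteq B(p,4L+1)$.

We claim that each ball $B(x,L)$ meets at most $m$ of these sets, where $m$ depends only on $X$. The function $j$ takes at most three values on the ball; fix one of them. If $j\le3$, then all the points $y_z=o_z$ coincide. Suppose $j>3$, and take any three points of the ball with this value of $j$. By Lemma 5.2, two of them, say $z$ and $w$, satisfy $o_z=o_w$ or $\rho(x,[o_z,o_w])\ge6L$.

We have $3L\le\rho(w,y_w)<4L$. Hence $y_w$ is at distance at least $L$ from both $[z,w]$ and $[o_z,o_w]$. Quadrilaterals are $2\delta$-slim, so $y_w$ is within $2\delta$ of $[o_z,z]$. On this segment $\phi$ is the distance to $o_z$, and $\phi(y_w)=\phi(y_z)$. Therefore $\rho(y_z,y_w)\le4\delta$. It follows that, for fixed $j$, the points $y_z$ lie in two closed balls of radius $4\delta$. The claim follows by comparing volumes.

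The numbers $\max(0,1-\rho(x,V_{j,p})/L)$ form a vector with at most $m$ nonzero entries and norm at least $1$. It is a $(\sqrt{2m}/L)$-Lipschitz function of $x$. Normalize this vector, and let $\zeta_x(p)$ be the $\ell^2$ norm of its entries with second index $p$. This map has all the stated properties.
\end{proof}

Take $X=\B^n$ and $Q$ trivial. Embed $\ell^2({\mathcal P})$ in $L^2(\B^n)$ by the normalized characteristic functions of the balls $B(p,1/2)$. We conclude that, for all large $L$,
$$\hbox{the trivial group is $(C/L,\,7L)$-tame.}\eqno(14)$$
The next result enlarges a tame group with no change in $D$ and an arbitrarily small loss in $\eta$.

\begin{proposition}
Let $\Gamma\subseteq\Aut(\B^n)$ be discrete. Let $K$ be a normal subgroup with $\sys(K)\ge R\ge1$ that is $(\eta,D)$-tame, with vectors $\xi_z$. Assume that $X=\B^n/K$ is Gromov hyperbolic and that $g\in\Gamma/K$ is loxodromic on $X$. Fix $\eta'>0$ and $r>0$.

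For all sufficiently large multiples $k$ of $k_0$, the inverse image $K'\subseteq\Gamma$ of the normal closure $Q$ of $g^k$ satisfies $\sys(K')\ge R$ and is $(\eta+\eta',D)$-tame. Its vectors $\xi'_z$ can be chosen equal to $\xi_z$ for $z\in B_r$.
\end{proposition}

\begin{proof}
The bound on $\sys(K')$ follows from Lemma 5.1. Apply Lemma 5.3 with $o$ the image of $0$ and with $L\ge\max(r,C_X/\eta')$. Since $Q$ acts freely, there is an equivariant map ${\mathcal P}\to Q$ taking $o$ to $1$. Take $\ell^2$ norms over its fibers. We obtain nonnegative unit vectors $\zeta_z\in\ell^2(Q)$ that depend on $z\in\B^n$ in a $K'$-equivariant and $\eta'$-Lipschitz way. They equal the unit mass at $1$ on $B_r$.

For $q=\gamma K\in Q$, put $\xi^q_z=\xi_{\gamma^{-1}z}\circ\gamma^{-1}$. This does not depend on the representative $\gamma$. Define
$$\xi'_z=\Big(\sum_{q\in Q}\zeta_z(q)^2\,(\xi^q_z)^2\Big)^{1/2}.$$
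These are unit vectors vanishing outside $B(z,D)$. They are $K'$-equivariant and agree with $\xi_z$ on $B_r$. The triangle inequality in $\ell^2(Q,L^2)$ gives
$$\|\xi'_z-\xi'_w\|\le\|\zeta_z-\zeta_w\|+\eta\,\rho(z,w)\le(\eta+\eta')\,\rho(z,w).\qedhere$$
\end{proof}

{\bf Proof of Theorems 1.1 and 1.2:} By (14), we can choose $\eta$ and $D$, depending only on $n$, such that $D\eta^2\le\kappa$ and the trivial group is $(\eta/2,D)$-tame. Let $R$, $N$ and $c$ be given by Theorem 3.1. Theorem 1.2 follows from Proposition 5.1, applied with $K$ trivial and $\eta'=\eta/2$, and from Theorem 3.1.

For Theorem 1.1 we use a theorem of Gromov, Delzant and Olshanskii ([De], [O]). If $g$ has infinite order in a word hyperbolic group, then there is a $k_1\ge1$ such that the quotient by the normal closure of $g^k$ is word hyperbolic for all large multiples $k$ of $k_1$.

Enumerate the cocompact lattice $\Gamma$ as $\gamma_1,\gamma_2,\dots$. We construct normal subgroups $1=K_0\subseteq K_1\subseteq\cdots$ such that
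\begin{itemize}
\item $\Gamma/K_j$ is word hyperbolic, and $\gamma_1,\dots,\gamma_j$ have finite order in it;
\item $\sys(K_j)\ge R$, and $K_j$ is $((1-2^{-j-1})\eta,D)$-tame, with vectors $\xi^{(j)}_z$;
\item $\xi^{(j+1)}_z=\xi^{(j)}_z$ for $z\in B_{j+1}$.
\end{itemize}
The group $\Gamma/K_j$ acts properly and cocompactly on $\B^n/K_j$. Hence this manifold is Gromov hyperbolic, and elements of infinite order are loxodromic on it. If $\gamma_{j+1}$ has finite order modulo $K_j$, put $K_{j+1}=K_j$. Otherwise apply Proposition 5.1 to its class, with $\eta'=2^{-j-2}\eta$, $r=j+1$, and $k$ a large multiple of $k_0k_1$.

Put $K=\bigcup K_j$. Then $\Gamma/K$ is a torsion group and $\sys(K)\ge R$. For each $z$ the vectors $\xi^{(j)}_z$ are eventually constant, and their limits show that $K$ is $(\eta,D)$-tame. Theorem 3.1 completes the proof. \qed

\medskip

{\bf Proof of Corollary 1.1:} The first statement is Proposition 4.2. The group $K$ is an infinite normal subgroup of a lattice. Its limit set is therefore the whole sphere, and it is Zariski dense by the Borel density theorem. This proves the second statement.

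The group $K$ acts freely and is torsion-free. Apply (1) to the pairs $z,\gamma w$ with $\gamma\in K$. It follows that $\Phi$ is injective with discrete image, and that the induced map of quotients also satisfies (1). That map is therefore a proper embedding that is not isometric, hence not totally geodesic.

Suppose $\Phi(K)$ preserved a totally geodesic copy $Z$ of $\B^n$. The image of the sphere under $f$ consists of limit points of $\Phi(K)$, so it would lie in $\overline Z$. By the maximum principle, $f$ would map $\B^n$ into $Z$. Being proper and injective, $f$ would be a biholomorphism onto $Z$ and hence an isometry. This contradicts (1). \qed

\begin{remark}
A group satisfying the hypotheses of Theorem 3.1 is never cocompact. By (5), the operator $\beta\mapsto\beta-dH\beta$ is a strict contraction on closed $2$-forms, and it preserves cohomology classes. On a compact quotient the K\"ahler class would then have arbitrarily small representatives, which is impossible. Thus $\Gamma/K$ is infinite in Theorem 1.1, and the K\"ahler class is what prevents this method from reaching the lattice itself.
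\end{remark}

We close with two questions. Can the H\"older exponent in Corollary 1.1 be any number less than $1/2$? By [HPS] it cannot exceed $1/2$. Can $\Gamma/K$ have finite exponent? In our construction the orders of the elements grow without bound, whereas a counterexample to Siu's problem would give a finite quotient.

\section{Bibliography}

[A] P. Assouad, Plongements lipschitziens dans ${\mathbb R}^n$, {\it Bull. Soc. Math. France} 111 (1983), 429-448.

\medskip

[BA] B. Berndtsson and M. Andersson, Henkin-Ramirez formulas with weight factors, {\it Ann. Inst. Fourier} 32 (1982), no. 3, 91-110.

\medskip

[BBF] M. Bestvina, K. Bromberg, and K. Fujiwara, Constructing group actions on quasi-trees and applications to mapping class groups, {\it Publ. Math. IH\'ES} 122 (2015), 1-64.

\medskip

[BH] M. Bridson and A. Haefliger, Metric Spaces of Non-positive Curvature, Springer, Berlin, 1999.

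\medskip

[CM] H.-D. Cao and N. Mok, Holomorphic immersions between compact hyperbolic space forms, {\it Invent. Math.} 100 (1990), 49-61.

\medskip

[DGO] F. Dahmani, V. Guirardel, and D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, {\it Mem. Amer. Math. Soc.} 245 (2017), no. 1156.

\medskip

[DX1] J. P. D'Angelo and M. Xiao, Symmetries in CR complexity theory, {\it Adv. Math.} 313 (2017), 590-627.

\medskip

[DX2] J. P. D'Angelo and M. Xiao, Symmetries and regularity for holomorphic maps between balls, arXiv:1711.06539.

\medskip

[De] T. Delzant, Sous-groupes distingu\'es et quotients des groupes hyperboliques, {\it Duke Math. J.} 83 (1996), 661-682.

\medskip

[F] F. Forstneri\v c, Embedding strictly pseudoconvex domains into balls, {\it Trans. Amer. Math. Soc.} 295 (1986), 347-368.

\medskip

[GWZ] E. Gevorgyan, H. Wang, and A. Zimmer, A rigidity result for proper holomorphic maps between balls, arXiv:2305.18590.

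\medskip

[GM] W. Goldman and J. Millson, The deformation theory of representations of fundamental groups of compact K\"ahler manifolds, {\it Publ. Math. IH\'ES} 67 (1988), 43-96.

\medskip

[G] M. Gromov, K\"ahler hyperbolicity and $L_2$-Hodge theory, {\it J. Diff. Geom.} 33 (1991), 263-292.

\medskip

[HPS] K. Huang, J. Park, A. Skenderi, J. A. Srimurthy, R. Wen, and A. Zimmer, Rigidity of proper holomorphic maps between balls with H\"older boundary regularity, arXiv:2602.05795.

\medskip

[Lw] E. L\o w, Embeddings and proper holomorphic maps of strictly pseudoconvex domains into polydiscs and balls, {\it Math. Z.} 190 (1985), 401-410.

\medskip

[M] N. Monod, Notes on functions of hyperbolic type, {\it Bull. Belg. Math. Soc. Simon Stevin} 27 (2020), 167-202.

\medskip

[O] A. Yu. Olshanskii, On residualing homomorphisms and $G$-subgroups of hyperbolic groups, {\it Internat. J. Algebra Comput.} 3 (1993), 365-409.

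\medskip

[Ra] R. M. Range, Holomorphic Functions and Integral Representations in Several Complex Variables, Springer, New York, 1986.

\medskip

[Ro] J. Roe, Hyperbolic groups have finite asymptotic dimension, {\it Proc. Amer. Math. Soc.} 133 (2005), 2489-2490.

\medskip

[Ru] W. Rudin, Function Theory in the Unit Ball of ${\mathbb C}^n$, Springer, New York, 1980.

\medskip

[S] Y.-T. Siu, Some recent results in complex manifold theory related to vanishing theorems for the semipositive case, Lecture Notes in Math. 1111, Springer, 1985, 169-192.

\medskip

[Sl] L. Sledd, Assouad-Nagata dimension of finitely generated $C'(1/6)$ groups, arXiv:1909.06646.

\medskip

[Y] G. Yu, The coarse Baum-Connes conjecture for spaces which admit a uniform embedding into Hilbert space, {\it Invent. Math.} 139 (2000), 201-240.

\medskip

[Yue] C. Yue, Dimension and rigidity of quasi-Fuchsian representations, {\it Ann. of Math.} 143 (1996), 331-355.

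\end{document}
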